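\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\del}{\ensuremath{\Delta^1_1}}
\newcommand{\sig}{\ensuremath{\Sigma^1_1}}
\newcommand{\pii}{\ensuremath{\Pi^1_1}}
\newcommand{\ck}{\omega_1^{\rm CK}}
\newcommand{\N}{\mathcal N}
\newcommand{\KO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb S}
\newcommand{\MM}{\mathfrak M}
\newcommand{\W}{{\rm W}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The order of Polish spaces]{The order of Polish spaces under effective Borel embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

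\begin{document}

\begin{abstract}
We determine the complexity of the partial order formed by the recursively presented metric spaces under \del\ injections. This order and its initial segment of Kleene spaces both interpret arithmetic with Kleene's $\KO$, without parameters, and their first-order theories are recursively isomorphic to $\KO^{(\om)}$. We also construct an uncountable $\Pi^0_1$ set in which every non-empty \del\ subset has a hyperarithmetical point. Hence some uncountable recursively presented space contains no Kleene space. The main tools are a transfinite jump inversion for trees in the style of Harrington, and a new category of spaces, the prime spaces. Moreover the order is dense, is universal for \pii\ preorders and lacks both joins and meets, and every uncountable recursively presented space parametrizes the analytic sets. This answers a number of questions of Gregoriades.
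\end{abstract}

\maketitle

\section{\sc Introduction}

We begin with the problem, the results and their relation to earlier work. We then fix the notation and list the standard facts that we use.

\subsection{A few words about the problem}
Any two uncountable Polish spaces are Borel isomorphic. Gregoriades \cite{G} showed that the effective form of this theorem fails once isolated points are allowed. To a tree $T$ on $\om$ he assigns the Polish space $\N^T=T\cup[T]$, in which the nodes of $T$ are isolated. Up to \del\ isomorphism every recursively presented metric space has this form, with $T$ recursive. If $[T]$ is non-empty and has no hyperarithmetical member, then $T$ is a \emph{Kleene tree} and $\N^T$ is a \emph{Kleene space}. Such a space is uncountable and is not \del-isomorphic to the Baire space $\N$.

Let $\DD$ be the set of \del-isomorphism types of infinite recursively presented metric spaces, ordered by the existence of a \del\ injection. Its least element is $\om$ and its greatest is $\N$. Let $\KK$ be the initial segment consisting of $\om$ and the Kleene spaces. The work of Fokina, S.~Friedman and T\"ornquist \cite{FFT} on effective Borel reducibility gives an embedding into $\KK$ of the \del\ subsets of $\om$ under inclusion. By \cite{G} every Kleene space lies on an infinite ascending chain, on an infinite descending chain and in an infinite antichain. These results exhibit particular configurations, and they leave two general problems.\medskip

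\emph{How complicated are the orders $\DD$ and $\KK$? And does every uncountable space contain a Kleene space?}\medskip

The embeddability relation is \pii\ on indices, so the theories of $\DD$ and $\KK$ are reducible to the $\om$-jump of Kleene's $\KO$. To our knowledge not even their undecidability was known. We show that the upper bound is attained.

\begin{theorem}\label{main}
Each of the partial orders $\DD$ and $\KK$ interprets the structure $(\om,+,\cdot,\KO)$ without parameters. The first-order theory of each is recursively isomorphic to $\KO^{(\om)}$.
\end{theorem}

The second problem is Question 3 of \cite{G}.\footnote{All numbered references to \cite{G} follow the arXiv version.} It is singled out there because a positive answer would bear on several other questions, and would reduce Martin's theorem on the hyperdegrees in uncountable \del\ sets \cite{Ma} to the earlier case of Kleene trees \cite{Fr}. The answer is negative.

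\begin{theorem}\label{free}
There is a recursive tree $T$ such that $[T]$ is uncountable and every non-empty \del\ subset of $[T]$ has a hyperarithmetical member. No Kleene space admits a \del\ injection into $\N^T$.
\end{theorem}

This space is not isomorphic to a Kleene space, to a Spector-Gandy space or to $\N$, since all of these contain Kleene spaces. So Question 19 of \cite{G} is settled as well. The next theorem answers Questions 4, 7, 12 and 21.

\begin{theorem}\label{order}
\textup{(1)} The order $\DD$ is dense, and hence so is $\KK$. In particular there is no minimal uncountable space.

\textup{(2)} For every \pii\ preorder $\trianglelefteq$ on $\om$ there is a uniformly recursive sequence of trees $(T_n)$ such that $m\trianglelefteq n$ exactly when there is a \del\ injection of $\N^{T_m}$ into $\N^{T_n}$. In particular \del\ isomorphism is a complete \pii\ equivalence relation on indices.

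\textup{(3)} Some two elements of $\DD$ have neither a join nor a meet.
\end{theorem}

In the last section we answer Questions 1 and 2 of \cite{G}, on parametrization, by a short argument from Martin's theorem.

Our basic construction is a form of Harrington's \emph{tree pulldown}, cf.~\cite{HG,Si}. It replaces a tree by a recursive one on which the Borel sets of a prescribed rank are clopen. We use it in two versions. The conclusions about the \emph{plain} version are Harrington's. In the \emph{padded} version a dense set of simple points is added at every level of the iteration, and this is what gives Theorem \ref{free}. The padding is reminiscent of the countable thin classes of \cite{CDJS}. We prove both versions together, along an arbitrary recursive linear ordering.

A dense order has no atoms with which to code. For Theorem \ref{main} we construct instead many \emph{join-prime} spaces, which embed into one side of each of their \del\ partitions. Coding by irreducible elements goes back to Nerode and Shore \cite{NS}. Recognizing standard models by comparison maps is a method from the theory of the recursively enumerable degrees, cf.~\cite{NSS}. We also use an argument from Tarski's cardinal algebras \cite{Ta}, and self-reference of the kind familiar from effective inseparability, cf.~\cite{Sm,MS}.

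\subsection{The basic notions}
We refer to \cite{Mo} and \cite{Sa} for background. We write $|\sigma|$ for the length of a string and $\sqsubseteq$ for the initial segment relation. The tree $T_u$ consists of the nodes of $T$ compatible with $u$.

It is convenient to work with \del\ subsets of $\N$ rather than with spaces. We identify $\om\times\N$ and $\N\times\N$ with $\N$, and $\om$ with a \del\ subset of $\N$. A sequence $(A_n)$ is a \emph{\del\ sequence} if its \emph{sum} $\bigoplus_nA_n=\{(n,x): x\in A_n\}$ is \del. We write $A\oplus B$ for a sum of two terms and $\om A$ for $\om\times A$. For \del\ sets we put
\begin{align*}
A\preceq B&\iff\text{there is a \del\ injection of $A$ into $B$},\\
A\cong B&\iff\text{there is a \del\ bijection of $A$ onto $B$},\\
A\le B&\iff A\preceq B\oplus\om,\\
A\equiv B&\iff A\le B\text{ and }B\le A.
\end{align*}
For an infinite recursive tree $T$ we have $\N^T\cong[T]\oplus\om$. It follows from \cite[Theorem 2.16]{G} that $\DD$ is the set of $\equiv$-classes of \del\ sets, ordered by $\le$. We do not distinguish between a set and its class. The least class $0$ consists of the countable sets.

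A \emph{Kleene set} is a \del\ set, possibly empty, with no hyperarithmetical member. Thus $\KK$ consists of the classes of the Kleene sets. A \del\ set is \emph{Kleene-free} if it has no non-empty Kleene subset.

A property of \del\ sequences is \emph{\pii} if, for every \del\ double sequence $(B_{e,n})$, the set of all $e$ for which $(B_{e,n})_n$ has the property is \pii. Uniformly \pii\ families of properties are defined in the same way.

\subsection{Standard facts}
We use the following, often without mention.

\smallskip
(F1) A \del\ injection preserves hyperdegrees and maps \del\ sets onto \del\ sets. A countable \del\ set is $\preceq\om$ and consists of hyperarithmetical points. If $A\preceq B\preceq A$ then $A\cong B$. For every \del\ sequence $(A_n)$ there is a uniformly recursive sequence of trees with $A_n\cong[T_n]$ for all $n$. Cf.~\cite[4D, 4F]{Mo} and \cite[Sections 1, 2]{G}.

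\smallskip
(F2) For \del\ sequences the relations ``$A_m\preceq B_n$'', ``$A_m\le B_n$'', ``$A_n$ is countable'' and ``$A_n$ has a hyperarithmetical member'' are \pii. Indeed \del\ injections have numerical codes, and ``$e$ codes an injection of $A_m$ into $B_n$'' is \pii, cf.~the proof of \cite[Lemma 6.4]{G}. So by \pii\ uniformization, if $A_n\preceq B_n$ for all $n$, then the injections can be chosen as a \del\ sequence and $\bigoplus_nA_n\preceq\bigoplus_nB_n$. The same holds for $\le$. Also by uniformization, an infinite \pii\ subset of $\om$ contains an increasing \del\ sequence.

\smallskip
(F3) A recursive linear ordering is a \emph{pseudo-well-ordering} if it is ill-founded but has no hyperarithmetical descending sequence. The Kleene-Brouwer ordering of a Kleene tree is an example. By a theorem of Gandy the well-founded part of a pseudo-well-ordering has type $\ck$ and is not \sig, cf.~\cite[Section 3.4]{G}. We fix a pseudo-well-ordering $\Lambda$ and call the elements of its well-founded part \emph{standard}. A \sig\ set containing all standard elements contains a non-standard one; we refer to this as \emph{overspill}. We write $\Lambda\res b$ for the part of $\Lambda$ below $b$.

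\smallskip
(F4) Let $L$ be a recursive linear ordering with a recursive successor function and a recursive set of limit points. For $a$ in its well-founded part define
\begin{align*}
H_a&=\{\langle c,n\rangle: c<_La,\ n\in H_c'\},\\
H_a(x)&=x\oplus\{\langle c,n\rangle: c<_La,\ n\in H_c(x)'\}.
\end{align*}
Each $H_a$ is hyperarithmetical. For every \del\ sequence $(A_n)$ there is $\alpha<\ck$ with the following property: for all such $L$ and all $a$ of height at least $\alpha$, a single Turing functional decides whether $x\in A_n$ from $n$ and $H_a(x)$. This follows from the Suslin-Kleene theorem and Spector's uniqueness theorem, cf.~\cite[Chapter II]{Sa}.

\section{\sc The trees $M(K,S)$ and $M^*(K,S)$}

In this section we prove the following theorem and deduce Theorem \ref{free}.

\begin{theorem}\label{pull}
From indices of a recursive linear ordering $K$ and a recursive tree $S$ one can compute indices of recursive trees $M(K,S)$ and $M^*(K,S)$ with the following properties.

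\textup{(a)} If $K$ is a well-ordering then $[M(K,S)]\cong[S]$, and $[M^*(K,S)]$ is the union of a \del\ copy of $[S]$ and a countable set.

\textup{(b)} For every \del\ sequence $(A_n)$ there is $\alpha<\ck$ such that, whenever $K$ is a well-ordering of type at least $\alpha$, there is a \del\ bijection $j:[S]\to[M(K,S)]$ for which every $j^{-1}[A_n]$ is clopen in $[S]$.

\textup{(c)} If $K$ is a pseudo-well-ordering then $[M^*(K,S)]$ is Kleene-free.
\end{theorem}

The tree $M$ comes from the plain version of the construction and $M^*$ from the padded one.

\subsection{One jump}

\begin{lemma}\label{step}
Let $A\subseteq\om$ and $l\in\om$, and let $(S^s)_{s\in\om}$ be a uniformly $A$-recursive sequence of trees converging pointwise to a tree $S$. In each of the two versions there are an $A$-recursive tree $T$, containing all strings of length at most $l$, and an $A'$-recursive map $m:\{\sigma\in S:|\sigma|\ge l\}\to T$ such that the following hold.

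\textup{(1)} The map $m$ fixes the strings of length $l$, and preserves proper extension and incompatibility. Hence $j(y)=\bigcup_{n\ge l}m(y\res n)$ defines an injection of $[S]$ into $[T]$.

\textup{(2)} For $y\in[S]$ the jump $(j(y)\oplus A)'$ is recursive in $y\oplus A'$.

\textup{(3)} In the plain version $j$ is onto $[T]$. In the padded version every point of $[T]$ outside the range of $j$ is eventually zero, and $m(\sigma)\cat0^\om\in[T]$ for all $\sigma$ in the domain of $m$.

All the reductions are uniform in the data.
\end{lemma}

\begin{proof}
Say that $\tau$ \emph{forces} $e$ if the $e$-th machine with oracle $\tau\oplus A$ halts on input $e$ within $|\tau|$ steps, consulting the first half of its oracle only below $|\tau|$. Thus $e\in(x\oplus A)'$ exactly when some initial segment of $x$ forces $e$.

We start with all strings of length at most $l$ in $T$. At each stage $s\ge1$ we may \emph{create} one new node, of the form $\tau\cat(s)$ with $\tau$ already in $T$ and $|\tau|\ge l$. In the padded version $T$ also receives every string $\tau\cat0^k$, where $\tau$ has length $l$ or is a created node, as soon as it receives $\tau$. Some strings $\sigma$ have a current \emph{position} $p(\sigma)\in T$. If $|\sigma|=l$ then $p(\sigma)=\sigma$ forever, and we put $m(\sigma)=\sigma$.

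Fix a recursive list $\sigma_1,\sigma_2,\dots$ of the strings longer than $l$, each appearing infinitely often. At stage $s$ let $\sigma=\sigma_s$, let $\sigma^-$ be its immediate predecessor and let $e=|\sigma|-l-1$. If $\sigma\notin S^s$ or $\sigma^-$ has no position, do nothing. Otherwise act as follows.
\begin{itemize}
\item[(i)] If $\sigma$ has no position, create $p(\sigma^-)\cat(s)$ and make it the position of $\sigma$.
\item[(ii)] Suppose that $\sigma$ has a position which does not force $e$, and that some $\tau\sqsupseteq p(\sigma)$, already in $T$ and with code less than $s$, forces $e$. For the least such $\tau$ create $\tau\cat(s)$ and make it the position of $\sigma$. Cancel the positions of all proper extensions of $\sigma$.
\end{itemize}
We say that the node is created \emph{for} $\sigma$. The tree $T$ is $A$-recursive: to decide a string whose last non-zero entry after the first $l$ places is $s$, it suffices to run $s$ stages. Since the entry $s$ is new at stage $s$, the current positions always preserve proper extension and incompatibility.

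Let $\sigma\in S$ with $|\sigma|>l$, and suppose that $\sigma^-$ has reached a final position. Then $\sigma$ eventually receives a position, which is never cancelled and changes at most once. Let $m(\sigma)$ be its final position. The oracle $A'$ can decide whether the change will occur, so $m$ is $A'$-recursive. This gives (1).

Let $y\in[S]$ and $\sigma=y\res(l+1+e)$. If an initial segment of $j(y)$ forces $e$, then so does $m(\sigma)$, for otherwise (ii) would apply to $\sigma$ once more. This gives (2).

For (3), let $x\in[T]$ not be eventually zero. In the plain version this is true of every $x\in[T]$. Infinitely many initial segments of $x$ are created nodes. We have $m(x\res l)\sqsubseteq x$, so it suffices to show that if $m(\sigma)\sqsubseteq x$, then $\sigma\cat(i)\in S$ and $m(\sigma\cat(i))\sqsubseteq x$ for some $i$.

A created node properly extending $m(\sigma)$ is created at a time when $m(\sigma)$ is already the position of $\sigma$. Since positions preserve incompatibility, and that of $\sigma$ no longer changes, the node is created for an extension of some $\sigma\cat(i)$. It then extends $m(\sigma)\cat(s_i)$, where $s_i$ is the stage at which $\sigma\cat(i)$ first receives a position above $m(\sigma)$. The $s_i$ are distinct. Hence there is a single $i$ such that all created initial segments of $x$ above $m(\sigma)$ are created for extensions of $\sigma\cat(i)$. It follows that $\sigma\cat(i)\in S^s$ for infinitely many $s$, and so $\sigma\cat(i)\in S$. All but finitely many of these nodes are created after $\sigma\cat(i)$ has reached its final position, and therefore they extend $m(\sigma\cat(i))$. The last assertion of (3) holds by construction.
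\end{proof}

We let $j$ act on strings too: for $\sigma\in S$ put $j(\sigma)=\sigma$ if $|\sigma|\le l$, and $j(\sigma)=m(\sigma)\res|\sigma|$ otherwise. This map preserves length and $\sqsubseteq$, and induces the preceding map on $[S]$.

\subsection{The iteration}
Fix $K$, $S$ and one of the two versions. Let $L$ be the ordering $\om\cdot(1+K)+1$, presented in the natural way on a recursive subset of $\om$. Its elements are called \emph{levels}. The least level is $o$, the greatest is $\top$, and every level $a\ne\top$ has a successor $a+1$. Intervals refer to the order $<_L$. A level is \emph{standard} if it is in the well-founded part of $L$.

We will apply Lemma \ref{step} at each level $a\neq\top$, with $l$ equal to the natural number $a$. Then only finitely many levels affect the strings of a given length. Accordingly, say that $a$ is \emph{active at $n$} if $a\ne\top$ and $a<n$ as natural numbers. Let $\nu(a,n)$ be the $<_L$-least level $b\ge_La$ which is active at $n$, and let it be $\top$ if there is none. The function $\nu$ is recursive.

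We define oracle programs $\Gamma_a$, uniformly in $a\in L$, each deciding a set of strings. The program $\Gamma_a$ asks its oracle only about pairs $\langle c,n\rangle$ with $c<_La$, and treats all other numbers as absent from it. Relative to a given oracle, say that $\tau$ is \emph{rejected at $a$} if $\Gamma_{\nu(a,|\tau|)}$ answers ``no'' on input $\tau$ without asking about any pair $\langle c,n\rangle$ with $c\ge_La$.

The program $\Gamma_\top$ decides $S$ and asks no questions. For $a\ne\top$, the program $\Gamma_a$ with oracle $A$ decides the tree constructed in Lemma \ref{step} from $A$, from $l=a$ and from the following trees $S^s$. A string is in $S^s$ if none of its initial segments is seen, within $s$ steps, to be rejected at $a+1$ relative to the oracle
\[
A\cup\{\langle a,n\rangle:n\in A'_s\},
\]
where $A'_s$ is the part of $A'$ enumerated by stage $s$. This definition refers to an index of the family $(\Gamma_a)$, which is supplied by the Recursion Theorem. Only bounded simulations are involved. Therefore every $\Gamma_a$ halts on every input with every oracle, whether or not $a$ is standard.

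From now on all levels are standard unless they are values of $\nu$, and rejection at $a$ is taken relative to $H_a$. Put
\[
S_a=\{\sigma:\text{no initial segment of $\sigma$ is rejected at $a$}\}.
\]
This is an $H_a$-recursive tree. If $\top$ is standard then $S_\top=S$. Since $H_o=\emptyset$, the tree $S_o$ is recursive, uniformly in $K$ and $S$.

\begin{definition}
$M(K,S)$ is the tree $S_o$ of the plain version, and $M^*(K,S)$ is the tree $S_o$ of the padded version.
\end{definition}

For $a\ne\top$ the trees $S^s$ used by $\Gamma_a$ with oracle $H_a$ converge to $S_{a+1}$, because all the computations involved halt. So Lemma \ref{step} applies. Let $T_a$, $m_a$ and $j_a$ be the tree and the maps which it yields. We record three facts about rejection.

\smallskip
(R1) \emph{If $a\le_Ld$ and no level in $[a,d)$ is active at $n$, then every string of length at most $n$ which is rejected at $a$ is rejected at $d$.} Indeed $\nu(a,k)=\nu(d,k)$ for $k\le n$, and $H_a$ agrees with $H_d$ below $a$.

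\smallskip
(R2) \emph{If $d$ is a limit and $\tau$ is rejected at $d$, then $\tau$ is rejected at all sufficiently high $a<_Ld$.} Indeed for such $a$ we have $\nu(a,|\tau|)=\nu(d,|\tau|)$, and the finitely many questions asked concern levels below $a$.

\smallskip
(R3) \emph{For $a\ne\top$ we have $S_a\subseteq T_a$, and $\sigma\in T_a$ belongs to $S_a$ exactly when none of its initial segments of length at most $a$ is rejected at $a$.} Indeed $T_a$ contains all strings of length at most $a$, while for $|\tau|>a$ we have $\nu(a,|\tau|)=a$.

\smallskip
The level $a$ is not active at $a$, and $m_a$ does not change the first $a$ entries of a string. So by (R1) and (R3) the map $j_a$ sends $S_{a+1}$ into $S_a$, and in the padded version
\begin{equation}\label{pad}
m_a(\sigma)\cat0^\om\in[S_a]\qquad\text{for all $\sigma\in S_{a+1}$ with $|\sigma|\ge a$.}
\end{equation}

For $a\le_Ld$ we define $j_{a,d}$ on the strings of length $n$ in $S_d$ as
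\[
j_{b_1}\circ\dots\circ j_{b_k},
\]
where $b_1<_L\dots<_Lb_k$ are the levels in $[a,d)$ that are active at $n$. By (R1) and the preceding remark this is defined and takes values in $S_a$. A level which is not active at $n$ does not change the first $n$ entries. Hence $j_{a,d}$ preserves length and $\sqsubseteq$, and it induces a continuous map $[S_d]\to[S_a]$. These maps are uniformly $H_d$-recursive, $j_{a,a+1}=j_a$, and $j_{a,c}\circ j_{c,d}=j_{a,d}$.

\begin{lemma}\label{iter}
For every standard level $d$ the following hold.

\textup{(1)} For $a\le_Ld$ the map $j_{a,d}$ is injective on $[S_d]$.

\textup{(2)} Every $x\in[S_o]$ is either in $j_{o,d}[[S_d]]$, or is of the form $j_{o,c}(z)$ with $c<_Ld$ and $z\in[S_c]$ eventually zero. The second alternative is needed only in the padded version.

\textup{(3)} There is a Turing functional which computes $H_d(j_{o,d}(y))$ from $y\oplus H_d$ for all $y\in[S_d]$.
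\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $d$. The successor steps follow from Lemma \ref{step}, since $[S_c]\subseteq[T_c]$. Let $d$ be a limit. For each $n$ and all sufficiently high $c<_Ld$, no level in $[c,d)$ is active at $n$, and so $j_{c,d}$ does not change the first $n$ entries.

If $a<_Ld$ and $j_{a,d}(y)=j_{a,d}(y')$, then by induction $j_{c,d}(y)=j_{c,d}(y')$ for all $c\in[a,d)$. Hence $y=y'$, and (1) holds.

Suppose that $x$ is not as in the second alternative of (2). By induction, for each $c<_Ld$ there is a unique $y_c\in[S_c]$ with $x=j_{o,c}(y_c)$. Uniqueness gives $y_c=j_{c,c'}(y_{c'})$ for $c<_Lc'<_Ld$. So for each $n$ the string $y_c\res n$ is constant for all sufficiently high $c<_Ld$. Let $y$ be the limit of the $y_c$. By (R2) no initial segment of $y$ is rejected at $d$, so $y\in[S_d]$. For sufficiently high $c$ we have $j_{o,d}(y)\res n=j_{o,c}(y_c\res n)=x\res n$. Thus $x=j_{o,d}(y)$.

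We obtain functionals $\Phi_d$ for (3) by effective transfinite recursion. From $y\oplus H_d$ we can compute $x=j_{o,d}(y)$. Given $c<_Ld$ we can also compute $y'=j_{c+1,d}(y)$. Let $z=j_c(y')$, so that $x=j_{o,c}(z)$ and $H_c(x)=\Phi_c(z\oplus H_c)$. Then $H_c(x)'$ is uniformly reducible to $(z\oplus H_c)'$. By Lemma \ref{step}(2) the latter is uniformly recursive in $y'\oplus H_{c+1}$. This computes every column of $H_d(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pull}]
If $K$ is a well-ordering then $\top$ is standard, and $j_{o,\top}$ is a \del\ injection of $[S]$ into $[S_o]$. By Lemma \ref{iter}(2) it is onto in the plain version, and it misses only countably many points in the padded one. This proves (a).

By (F4) and Lemma \ref{iter}(3), for each \del\ sequence $(A_n)$ there is $\alpha<\ck$ such that
\begin{equation}\label{clopen}
j_{o,d}^{-1}[A_n]\text{ is clopen in $[S_d]$ whenever $d$ has height at least $\alpha$.}
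\end{equation}
Taking $d=\top$ gives (b).

For (c) let $A\subseteq[S_o]$ be \del\ and let $x\in A$. The well-founded part of $L$ has type $\ck$, so by \eqref{clopen} there is a standard $a$ such that $j_{o,a}^{-1}[A]$ is clopen in $[S_a]$. Apply Lemma \ref{iter}(2) with $d=a+1$. In the second alternative $x$ is recursive in $H_a$, and we are done. In the first, $x=j_{o,a}(j_a(y))$ for some $y\in[S_{a+1}]$. By \eqref{pad} the recursive points $z_n=m_a(y\res n)\cat0^\om$, $n\ge a$, lie in $[S_a]$, and they converge to $j_a(y)$. Hence for large $n$ the $H_a$-recursive point $j_{o,a}(z_n)$ belongs to $A$.
\end{proof}

\subsection{A space without Kleene subspaces}

\begin{proof}[Proof of Theorem \ref{free}]
For $b\in\Lambda$ let $T^b=M^*(\Lambda\res b,\om^{<\om})$. If $b$ is standard then $[T^b]$ is uncountable by Theorem \ref{pull}(a). Uncountability is a \sig\ condition, so by overspill $[T^b]$ is uncountable for some non-standard $b$. For this $b$ the ordering $\Lambda\res b$ is a pseudo-well-ordering, and $[T^b]$ is Kleene-free by Theorem \ref{pull}(c). A \del\ injection of a Kleene space into $\N^{T^b}$ would carry the body of a Kleene tree onto a non-empty Kleene subset of $[T^b]$.
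\end{proof}

\section{\sc Density and universality}

Here we prove Theorem \ref{order} and prepare some tools for the later sections. From now on $A,B,C,P,Q,X,Y,Z$ denote \del\ sets.

\subsection{Sums}
We call $P$ \emph{idempotent} if $\om P\le P$. By (F2) the sum of a \del\ sequence of idempotent sets is idempotent. The first lemma is an effective form of an argument of Tarski.

\begin{lemma}\label{absorb}
\textup{(1)} If $(A_n)$ is a \del\ sequence and $A_n\oplus B\le B$ for all $n$, then $\om(\bigoplus_nA_n)\oplus B\le B$.

\textup{(2)} If $P$ is idempotent and $P\le B$, then $P\oplus B\le B$. Hence $P\oplus P'$ is the join of $P$ and $P'$ for every $P'$.
\end{lemma}

\begin{proof}
Replacing $B$ by $B\oplus\om$ we may read $\le B$ as $\preceq B$. For (1), relist the $A_n$ so that each occurs infinitely often, and choose a \del\ sequence of injections $f_n:A_n\oplus B\to B$. Send $x\in A_n$ to $f_0f_1\cdots f_n(x)$. This is an injection of $A=\om\bigoplus_nA_n$ into $B$. Thus $B\cong A\oplus B'$ for some $B'$, and $A\oplus B\cong B$ because $A\oplus A\cong A$.

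For (2) write $B\cong P\oplus B'$. Then $P\oplus B\cong P\oplus P\oplus B'\le B$. If also $P'\le B$, then $P\oplus P'\le P\oplus B\le B$.
\end{proof}

\begin{lemma}\label{dich}
Let $T$ be a recursive tree and suppose that the set
\[
U=\{u\in T:[T_u]\oplus B\not\le B\}
\]
is \del. Then $[T]\oplus B\le B$ or $[T]\equiv\N$.
\end{lemma}

\begin{proof}
If $U$ is empty then the first alternative holds. Otherwise $U$ is a tree, and we claim that every $u\in U$ has two incompatible extensions in $U$. If not, then $[T_u]$ consists of at most one point together with the sets $[T_v]$ for the minimal $v\sqsupseteq u$ in $T\setminus U$. These sets form a \del\ sequence, so $u\notin U$ by Lemma \ref{absorb}(1), a contradiction. Thus $U$ is a perfect \del\ subtree of $T$, and $\N\cong2^\om\preceq[T]$.
\end{proof}

\subsection{Self-reference}
The next lemma says that \pii\ properties which can be refuted one at a time can be refuted simultaneously.

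\begin{lemma}\label{rosser}
Let $(\Pi_p)_{p\in\om}$ be a uniformly \pii\ family of properties of \del\ sequences, each invariant under replacing the terms by \del-isomorphic sets. Suppose that $(A^p_n)$ is a \del\ double sequence such that $(A^p_n)_n$ fails $\Pi_p$ for every $p$. Then some \del\ sequence fails every $\Pi_p$.
\end{lemma}

\begin{proof}
Let $I_e$ be the $e$-th \pii\ subset of $\om$. We first find sets $G_e\subseteq\om\times\N$, arithmetical uniformly in $e$, such that if $I_e\neq\emptyset$ then $G_e$ is a singleton $\{(p,h)\}$ with $p\in I_e$.

Take non-empty uniformly recursive trees $U_p$ such that $p\in I_e$ exactly when $U_p$ is well-founded. Let $V$ be the tree whose $n$-th level consists of the tuples $(u_p)_{p<n}$ with $u_p\in U_p$ and $|u_p|=n-p$, ordered by coordinatewise extension. Then $V$ is well-founded exactly when $I_e\ne\emptyset$, and by induction on rank, its rank is at least the least of the ranks of the $U_p$. Consider the sets $h$ of triples $(v,p,u)$, with $v\in V$ and $u\in U_p$, which satisfy
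\[
(v,p,u)\in h\iff(\forall u')(\exists v')\,(v',p,u')\in h.
\]
Here $u'$ and $v'$ range over the immediate successors of $u$ in $U_p$ and of $v$ in $V$. If $V$ is well-founded there is exactly one such $h$, and it consists of the triples with ${\rm rank}(u)\le{\rm rank}(v)$. Let $G_e$ consist of the pairs $(p,h)$ such that $h$ is as above and $p$ is least with $(\emptyset,p,\emptyset)\in h$. This set is as required.

Now put $C^e_n=\{(p,h,x):(p,h)\in G_e,\ x\in A^p_n\}$. The set of $p$ such that $(C^e_n)_n$ has $\Pi_p$ is \pii\ uniformly in $e$. By the Recursion Theorem it equals $I_e$ for some $e$. If this $I_e$ were non-empty, then $G_e=\{(p,h)\}$ with $p\in I_e$ and $h$ hyperarithmetical. So $C^e_n\cong A^p_n$ for all $n$, and $(C^e_n)_n$ would fail $\Pi_p$. This contradicts $p\in I_e$. Hence $I_e=\emptyset$.
\end{proof}

Single sets are covered by applying the lemma to properties of the first term.

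\begin{corollary}\label{fresh}
\textup{(1)} If $0<B_i<\N$ for $i\le r$, then there is a Kleene set $C$ such that $C\not\le B_i$ and $B_i\not\le\om C$ for all $i\le r$.

\textup{(2)} There are a \del\ sequence $(C_n)$ of Kleene sets and points $c_n\in C_n$ such that, for each $n$, the point $(n,c_n)$ is the only one of its hyperdegree in $\bigoplus_kC_k$.
\end{corollary}

\begin{proof}
For (1), the property $C\le B_i$ fails for $C=\N$. The properties $B_i\le\om C$ and ``$C$ has a hyperarithmetical member'' fail for $C=\emptyset$.

For (2), the property ``some $C_n$ has a hyperarithmetical member'' fails when all terms are empty. The property ``every point of $\{n\}\times C_n$ has the hyperdegree of some other point of $\bigoplus_kC_k$'' is \pii\ by restricted quantification \cite[4D.3]{Mo}. It fails when $C_n$ is a recursive singleton and the other terms are empty.
\end{proof}

Part (1) also answers Question 13 of \cite{G}: every space strictly between $\om$ and $\N$ is incomparable with some Kleene space. We fix $(C_n)$ and $(c_n)$ as in (2) for the rest of the article.

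\subsection{Proof of Theorem \ref{order}}

\begin{proof}[Proof of \textup{(1)}]
Let $X<Y$. Suppose first that $Y\equiv\N$. The property $C\le X$ fails for $C=\N$, and the property $\N\le X\oplus C$ fails for $C=\emptyset$. By Lemma \ref{rosser} both fail for some $C$, and then $X<X\oplus C<\N$.

Now suppose that $Y<\N$ and that nothing lies strictly between $X$ and $Y$. Write $Y\equiv X\oplus[T]$ with $T$ recursive. For each $u\in T$ exactly one of the \pii\ conditions $[T_u]\oplus X\le X$ and $Y\le[T_u]\oplus X$ holds, so both are \del. By Lemma \ref{dich} either $Y\le X$ or $\N\le[T]\le Y$, a contradiction.
\end{proof}

For the other two parts we make two observations. First, for every \pii\ set $I\subseteq\om$ there are uniformly recursive linear orderings $K_n$ such that $K_n$ is a well-ordering for $n\in I$ and a pseudo-well-ordering for $n\notin I$. To obtain them, take uniformly recursive trees $U_n$ which are well-founded exactly for $n\in I$, and a Kleene tree $U$. Let $K_n$ be the Kleene-Brouwer ordering of the tree of pairs of strings of equal length from $U_n$ and $U$. By Theorem \ref{pull}, for every recursive tree $S$,
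\begin{equation}\label{switch}
[M^*(K_n,S)]\ \text{ is }\ \begin{cases}\equiv[S]&\text{if }n\in I,\\ \text{Kleene-free}&\text{if }n\notin I.\end{cases}
\end{equation}

Second, call $y$ a \emph{copy} of $x$ if some \del\ injection with \del\ domain sends $x$ to $y$. This is an equivalence relation which refines equality of hyperdegrees. If $x$ is not hyperarithmetical and $A\le B$, then $x$ has at least as many copies in $B$ as in $A$. A point of a Kleene set has no copy in a Kleene-free set. In particular this applies to each $c_n$.

We fix uniformly recursive trees $T^0_n$ with $[T^0_n]\cong C_n$.

\begin{proof}[Proof of \textup{(2)}]
Let $K_{m,n}$ be as above for the \pii\ set $\{\langle m,n\rangle:m\trianglelefteq n\}$. The sum of the bodies of uniformly recursive trees is the body of a recursive tree, with a computable index. So we can define uniformly recursive trees $T^k_n$ and infinite trees $T_n$ such that
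\[
[T^{k+1}_n]=\bigoplus_m[M^*(K_{m,n},T^k_m)],\qquad[T_n]=\bigoplus_k[T^k_n].
\]
If $m\trianglelefteq n$ then $[T^k_m]\le[T^{k+1}_n]$ for all $k$, and so $[T_m]\le[T_n]$.

For the converse we claim that if $c_r$ has a copy in $[T^k_n]$, then $r\trianglelefteq n$. For $k=0$ the hypothesis gives $r=n$. If $c_r$ has a copy in $[T^{k+1}_n]$, then by \eqref{switch} it has one in $[T^k_m]$ for some $m\trianglelefteq n$, and $r\trianglelefteq m$ by induction. This proves the claim. If $[T_m]\le[T_n]$ then $c_m$ has a copy in $[T_n]$, and therefore $m\trianglelefteq n$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Let $I\subseteq\om$ be \pii\ and not \sig, and let $K_n$ be as above. Put
\[
X=\bigoplus_nC_n,\qquad Y_n=[M^*(K_n,T^0_n)],\qquad Y=\bigoplus_nY_n.
\]
We regard $C_n$ and $Y_n$ as subsets of $X$ and $Y$. The point $c_n$ has exactly one copy in $X$ and no copy in $Y_k$ for $k\ne n$. If $n\in I$ it has a copy in $Y_n$.

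Suppose that $Z$ is the join of $X$ and $Y$, and let $f$ and $g$ be \del\ injections of $X$ and $Y$ into $Z\oplus\om$. For $n\in I$ the set $X\oplus\bigoplus_{k\ne n}Y_k$ is an upper bound of $X$ and $Y$. So $c_n$ has only one copy in $Z\oplus\om$, and $f[C_n]$ meets $g[Y_n]$. For $n\notin I$ these two sets are disjoint, since one is a Kleene set and the other is Kleene-free. Hence $I$ is \sig, a contradiction.

Suppose that $Z$ is the meet of $X$ and $Y$. Since $Z\le X$ we may assume that $Z$ is a Kleene set. Let $g:Z\to Y\oplus\om$ be a \del\ injection. For $n\in I$ we have $C_n\le Z$, so $c_n$ has a copy in $Z$, and $g[Z]$ meets $Y_n$. For $n\notin I$ the Kleene set $g[Z]$ misses $Y_n$. Again $I$ is \sig.
\end{proof}

Counting copies of $c_0$ also shows that $X\oplus X\not\le X$. So the Kleene space corresponding to $X$ is \del-isomorphic neither to its sum with itself nor to its square. This answers the two variants of Question 12 in \cite{G}.

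\section{\sc Prime spaces}

We now introduce the spaces used in the coding. Throughout this section and the next, $\EE$ is either $\DD$ or $\KK$. Elements of $\KK$ are always represented by Kleene sets. The class of Kleene sets is closed under \del\ subsets and under sums of \del\ sequences, so Lemma \ref{absorb}(2) describes joins in $\KK$ as well.

\subsection{Definition and basic properties}

\begin{definition}
An element $Q\neq0$ of $\EE$ is \emph{prime} if any two elements of $\EE$ which are not above $Q$ have a common upper bound in $\EE$ which is not above $Q$.
\end{definition}

This is a first-order property in the language of partial orders.

\begin{lemma}\label{prime}
Let $Q\in\EE$ be uncountable.

\textup{(1)} If for every partition of $Q$ into two \del\ sets one of the pieces is $\ge Q$, then $Q$ is prime.

\textup{(2)} If $Q$ is prime, $P,P'\in\EE$, $P$ is idempotent and $Q\le P\oplus P'$, then $Q\le P$ or $Q\le P'$.

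\textup{(3)} If $Q$ is prime then $Q$ is idempotent.
\end{lemma}

\begin{proof}
If $Q\le P\oplus P'$, then $Q$ is the disjoint union of a \del\ set $\le P$ and a \del\ set $\le P'$. So under the hypothesis of (1), if $P$ and $P'$ are not above $Q$, then neither is $P\oplus P'$. Part (2) holds because $P\oplus P'$ is the join of $P$ and $P'$.

For (3) let $Q=[T]$ with $T$ recursive. For $u\in T$ we have $Q\le\om[T_u]\oplus(Q\setminus[T_u])$. By (2), either $Q\le\om[T_u]$ or $Q\le Q\setminus[T_u]$. So at least one of the \pii\ conditions
\[
Q\le\om[T_u],\qquad[T_u]\oplus Q\le Q
\]
holds. If both hold for some $u$, then $\om Q\le\om[T_u]\le Q$ by Lemma \ref{absorb}(1). Otherwise they are complementary, and hence \del. By Lemma \ref{dich} we then have $Q\oplus Q\le Q$ or $Q\equiv\N$. In the first case $Q$ is idempotent by Lemma \ref{absorb}(1), and in the second case this is clear.
\end{proof}

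\subsection{The construction of primes}

\begin{lemma}\label{ramsey}
From an index of a recursive tree $T$ and $b\in\Lambda$ one can compute an index of a recursive tree $R_b(T)$ such that the following hold.

\textup{(1)} If $b$ is standard then $[R_b(T)]\preceq\om[T]$.

\textup{(2)} If $b$ is non-standard, then for every \del\ set $A$ either $[T]\preceq[R_b(T)]\cap A$ or $[T]\preceq[R_b(T)]\setminus A$.
\end{lemma}

\begin{proof}
For a finite or infinite sequence $u$ let $\bar u$ be obtained by adding $1$ to each entry. Let $T^+$ be the tree of all strings $\bar u$ and $\bar u\cat(0)\cat v$ with $u,v\in T$. Then $[T^+]\preceq\om[T]$, and for $x\in[T]$ every neighborhood of $\bar x$ in $[T^+]$ contains a recursive copy of $[T]$. Define $R_b(T)$ so that
\[
[R_b(T)]=\bigoplus_{a<_\Lambda b}[M(\Lambda\res a,T^+)].
\]
Part (1) follows from Theorem \ref{pull}(a) and (F2).

For (2) we may assume that there is some $x\in[T]$. Let $\alpha$ be given by Theorem \ref{pull}(b) for the sequence of sections $A_n=\{y:(n,y)\in A\}$. Choose a standard $a$ such that $\Lambda\res a$ has type at least $\alpha$. Then $a<_\Lambda b$, and there is a \del\ bijection $j:[T^+]\to[M(\Lambda\res a,T^+)]$ such that $j^{-1}[A_a]$ is clopen. Some neighborhood of $\bar x$ lies inside $j^{-1}[A_a]$ or inside its complement, and it contains a copy of $[T]$.
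\end{proof}

The next theorem enlarges any set to a prime while keeping prescribed non-embeddability relations.

\begin{theorem}\label{hull}
Let $(A_n)$ be a \del\ sequence of uncountable sets in $\EE$. Let $\Pi$ be a \pii\ property which fails for every \del\ sequence $(B_n)$ with $B_n\preceq\om A_n$ for all $n$. Then there is a \del\ sequence $(Q_n)$ of primes of $\EE$, with $A_n\le Q_n$ for all $n$, for which $\Pi$ fails.
\end{theorem}

\begin{proof}
Take uniformly recursive trees with $[T_n]\cong A_n$. For $b\in\Lambda$ put
\[
Q^b_n=\bigoplus_k[R_b^k(T_n)],
\]
where $R_b^k$ is the $k$-th iterate of $R_b$. If $b$ is standard, then $Q^b_n\preceq\om A_n$ by Lemma \ref{ramsey}(1) and (F2). So $(Q^b_n)_n$ fails $\Pi$, and in the case $\EE=\KK$ all its terms are Kleene sets. These conditions on $b$ are \sig. By overspill they hold for some non-standard $b$, and we let $Q_n=Q_n^b$.

It remains to verify the hypothesis of Lemma \ref{prime}(1). Fix $n$ and write $X_k$ for the $k$-th summand of $Q_n$. Then $X_0\cong A_n$, and $X_k\preceq X_{k+1}$ by Lemma \ref{ramsey}(2). Consider a partition of $Q_n$ into two \del\ sets. By Lemma \ref{ramsey}(2) one of the pieces, say $A$, satisfies $X_k\preceq A\cap X_{k+1}$ for infinitely many $k$. The set of these $k$ is \pii, so it contains a \del\ sequence $k_0<k_1<\cdots$. For every $i$ we have
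\[
X_i\preceq X_{k_i}\preceq A\cap X_{k_i+1}.
\]
The sets on the right are pairwise disjoint, so $Q_n\preceq A$ by (F2).
\end{proof}

Call a finite or infinite \del\ sequence $(Q_n)$ of primes \emph{independent} if $Q_n\not\le\bigoplus_{k\ne n}Q_k$ for every $n$. By Lemma \ref{prime}, every finite antichain of primes is independent.

\begin{corollary}\label{exist}
\textup{(1)} There is an infinite independent sequence of primes in $\EE$.

\textup{(2)} If $P_0,\dots,P_r\in\EE$ are primes different from $\N$, then some prime of $\EE$ is incomparable with all of them.
\end{corollary}

\begin{proof}
For (1) apply Theorem \ref{hull} to the sequence $(C_n)$ and the property ``$C_n\le\bigoplus_{k\ne n}B_k$ for some $n$''. This property fails when $B_k\preceq\om C_k$ for all $k$, because $c_n$ has no copy in $C_k$ for $k\neq n$.

For (2) take $C$ from Corollary \ref{fresh}(1), and apply Theorem \ref{hull} to $C$ and the property ``$P_i\le B$ for some $i\le r$''. The resulting prime is above $C$, so it is not below any $P_i$.
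\end{proof}

\subsection{Coding graphs}
We use lowercase letters for elements of $\EE$ when we think of them as values of first-order variables.

\begin{definition}
For $c\in\EE$ let $D(c)$ be the set of primes $x$ for which there is $y\in\EE$ such that $x\not\le y$ and $c$ is the join of $x$ and $y$. For $e\in\EE$ write $x\sim_ey$ if there is a prime $z\le e$ with $x\le z$ and $y\le z$.
\end{definition}

Both notions are first-order definable from the displayed parameters.

\begin{lemma}\label{code}
\textup{(1)} Every $D(c)$ is an antichain.

\textup{(2)} If $(Q_n)$ is an independent sequence of primes, then $D(\bigoplus_nQ_n)$ is the set of its terms.

\textup{(3)} If $(Q_n)$ is independent and $G$ is a recursive graph on its index set, then there is $e\in\EE$ such that, for $n\ne k$, we have $Q_n\sim_eQ_k$ exactly when $\{n,k\}$ is an edge of $G$.
\end{lemma}

\begin{proof}
(1) Suppose that $x<x'$ are in $D(c)$, and let $y$ be a witness for $x$. Then $x'\le c\equiv x\oplus y$. By Lemma \ref{prime} either $x'\le x$ or $x\le x'\le y$, and both are impossible.

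(2) Let $c=\bigoplus_nQ_n$. The set $\bigoplus_{k\ne n}Q_k$ witnesses that $Q_n\in D(c)$. Conversely let $x\in D(c)$, with witness $y$. If every $Q_n$ were below $y$, then Lemma \ref{absorb} would give $c\le y$, since the $Q_n$ are idempotent. This is false because $x\not\le y$. So $Q_n\not\le y$ for some $n$. As $Q_n\le x\oplus y$, we get $Q_n\le x$, and then $Q_n\equiv x$ by (1).

(3) For each edge $g=\{n,k\}$ let $A_g=Q_n\oplus Q_k$. Consider the property
\[
Q_n\le\bigoplus_{g\,\not\ni\,n}B_g\quad\text{for some }n.
\]
It fails whenever $B_g\preceq\om A_g$ for all $g$, because $\bigoplus_{k\ne n}Q_k$ is idempotent and is not above $Q_n$. By Theorem \ref{hull} it fails for some \del\ sequence of primes $E_g\ge A_g$. Let $e=\bigoplus_gE_g$. If $\{n,k\}$ is an edge then clearly $Q_n\sim_eQ_k$.

Suppose that $n\ne k$ and that $\{n,k\}$ is not an edge. Write $e=e'\oplus e''$, where $e'$ is the sum over the edges not containing $n$ and $e''$ is the sum over the remaining edges. None of the latter contains $k$. Thus $Q_n\not\le e'$ and $Q_k\not\le e''$. Since $e'$ is idempotent, every prime below $e$ is below $e'$ or below $e''$. So no such prime is above both $Q_n$ and $Q_k$.
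\end{proof}

\section{\sc The first-order theory}

We now prove Theorem \ref{main}. We first define a class of parameters which code only standard models of arithmetic, and then we define $\KO$ in these models.

\subsection{Standard models}
By the usual coding of structures into graphs, fix a recursive graph $G$ on $\om$ and formulas which define in $G$ a copy of $(\om,+,\cdot,\le)$. The domain of the copy is a set of vertices, and its $n$-th element $v(n)$ is a recursive function of $n$.

For a pair $p=(c,e)$ of elements of $\EE$, consider the graph on $D(c)$ in which distinct $x,y$ are adjacent when $x\sim_ey$. Let $\MM(p)$ be the structure defined in this graph by the same formulas, and let $\le_p$ be its order. Call $p$ \emph{correct} if $\MM(p)$ is a model of the finite theory ${\rm PA}^-$. This is a first-order condition on $p$. For correct $p$ the structure $\MM(p)$ has an initial segment of type $\om$, so it has an $n$-th element for each $n$.

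Fix an infinite independent sequence of primes $(Q_n)$. By Lemma \ref{code} there is a correct pair $p_0$ such that $\MM(p_0)$ is standard and its $n$-th element is $Q_{v(n)}$.

\begin{definition}
Let $p,q$ be correct, $x\in\MM(p)$ and $y\in\MM(q)$. Write $(p,x)\approx(q,y)$ if there are $c,e_1,e_2\in\EE$ such that
\[
\{(x',y'): x'\le_px,\ y'\le_qy,\ (\exists z\in D(c))[x'\sim_{e_1}z\ \&\ z\sim_{e_2}y']\}
\]
is an order isomorphism between the initial segments of $\MM(p)$ and $\MM(q)$ which end in $x$ and $y$.
\end{definition}

\begin{lemma}\label{compare}
Let $p,q$ be correct, let $x$ be the $k$-th element of $\MM(p)$, where $k\in\om$, and let $y\in\MM(q)$. Then $(p,x)\approx(q,y)$ exactly when $y$ is the $k$-th element of $\MM(q)$.
\end{lemma}

\begin{proof}
The implication from left to right is clear. For the converse let $x_0,\dots,x_k$ and $y_0,\dots,y_k$ be the first elements of $\MM(p)$ and $\MM(q)$. By Lemma \ref{code}(1) each of the two structures is an infinite antichain of primes, so none of these elements is $\N$. Using Corollary \ref{exist}(2) repeatedly, choose primes $z_0,\dots,z_k$ which are incomparable with each other and with all the $x_i$ and $y_i$.

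Let $c=z_0\oplus\dots\oplus z_k$, so that $D(c)=\{z_0,\dots,z_k\}$. The $x_i$ and the $z_i$ together form a finite antichain of primes. By Lemma \ref{code}(3) there is $e_1$ such that $x_i\sim_{e_1}z_j$ exactly when $i=j$. Likewise there is $e_2$ such that $z_i\sim_{e_2}y_j$ exactly when $i=j$. These parameters define the map $x_i\mapsto y_i$.
\end{proof}

Call $p$ \emph{standard} if it is correct and, for every correct $q$ and every $x\in\MM(p)$, there is $y\in\MM(q)$ with $(p,x)\approx(q,y)$. This is a first-order condition without parameters. If $\MM(p)$ is a standard model, then $p$ is standard by Lemma \ref{compare}. Conversely, if $p$ is standard, then taking $q=p_0$ shows that every element of $\MM(p)$ has finitely many predecessors.

Thus the pairs $(p,x)$ with $p$ standard and $x\in\MM(p)$, taken modulo $\approx$ and with the operations of the structures $\MM(p)$, form a parameter-free interpretation of $(\om,+,\cdot)$ in $\EE$.

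\subsection{Defining Kleene's $\KO$}

\begin{proof}[Proof of Theorem \ref{main}]
Kleene's $\KO$ is recursively isomorphic to Spector's set $\W$ of codes of recursive well-orderings, so it suffices to define $\W$ in the interpreted arithmetic.

Call $I\subseteq\om$ \emph{closed} if it contains a code $e$ of a recursive linear ordering whenever it contains, for every element $a$ of that ordering, the code of the part below $a$ (computed from $e$ and $a$ in a fixed way). This is an arithmetical condition on $I$, and $\W$ is the least closed set. By the Spector-Gandy theorem, cf.~\cite[Theorem 5.1]{G}, there is an arithmetical relation $R$ such that
\[
n\in\W\iff R(n,I)\text{ for some hyperarithmetical }I\subseteq\om.
\]

For standard $p$ and $y\in\EE$ put
\[
y^p=\{n:\text{the $n$-th element of $\MM(p)$ is $\le y$}\}.
\]
Let $\mathcal H_p$ be the family of all $I\subseteq\om$ such that both $I$ and $\om\setminus I$ are of the form $y^p$, and let
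\[
\W_p=\{n:(\exists I\in\mathcal H_p)\,R(n,I)\}.
\]
The relation $n\in\W_p$ is first-order definable in $\EE$, uniformly in $p$.

We claim that $\mathcal H_{p_0}$ is the family of hyperarithmetical sets. Each $y^{p_0}=\{n:Q_{v(n)}\le y\}$ is \pii\ by (F2), so every member of $\mathcal H_{p_0}$ is \del. Conversely, if $I$ is \del\ then $y=\bigoplus_{n\in I}Q_{v(n)}$ belongs to $\EE$, and $y^{p_0}=I$ by independence. This proves the claim, and so $\W_{p_0}=\W$. Since $\W$ is the least closed set,
\[
n\in\W\iff n\in\W_p\text{ for every standard $p$ such that $\W_p$ is closed}.
\]
The right-hand side is first-order and has no parameters. Hence $\EE$ interprets $(\om,+,\cdot,\KO)$.

In the other direction, fix a uniformly recursive sequence of trees $(T_e)$ whose bodies are all the $\Pi^0_1$ subsets of $\N$. Every element of $\DD$ is represented by some $[T_e]$. The relation $[T_e]\le[T_{e'}]$ is \pii, and the set of $e$ for which $[T_e]$ is a Kleene set is \sig. So $\EE$ is interpreted in $(\om,+,\cdot,\KO)$. The two theories are therefore many-one equivalent, and by padding and Myhill's theorem they are recursively isomorphic. Finally, the theory of $(\om,+,\cdot,\KO)$ is recursively isomorphic to $\KO^{(\om)}$.
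\end{proof}

\section{\sc A related result and some questions}

\subsection{Parametrization}
A perfect recursively presented space parametrizes the analytic sets by a lightface \sig\ set. Questions 1 and 2 of \cite{G} ask whether uncountability is enough. We use Martin's theorem \cite{Ma} that every uncountable \del\ set has a member of each hyperdegree above that of $\KO$.

\begin{theorem}
Let $\mathcal X$ and $\mathcal Y$ be recursively presented metric spaces, with $\mathcal X$ uncountable. There is a \sig\ set $G\subseteq\mathcal X\times\mathcal Y$ whose sections are exactly the analytic subsets of $\mathcal Y$. In particular $\mathcal X$ has a \sig\ subset which is not coanalytic.
\end{theorem}

\begin{proof}
We may replace $\mathcal X$ by a \del-isomorphic set $X\subseteq\N$. Let $\mathbf d:\om\times\N\rightharpoonup\N$ be a \pii-recursive partial function such that the values $\mathbf d(n,x)$, $n\in\om$, are exactly the points in $\del(x)$, cf.~\cite[4D.2]{Mo}. By Martin's theorem every $z\in\N$ is of the form $\mathbf d(n,x)$ with $x\in X$.

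Let $g_n(x)=(\mathbf d(n,x))_n$ be the $n$-th component of $\mathbf d(n,x)$, whenever the latter is defined. We claim that some $g_n$ maps $X$ onto $\N$. Otherwise choose $z_n\notin g_n[X]$ for each $n$, and let $z$ satisfy $(z)_n=z_n$ for all $n$. Then $z=\mathbf d(n,x)$ for some $n$ and some $x\in X$, which gives $z_n=g_n(x)$, a contradiction.

Fix such an $n$ and a \sig\ set $U\subseteq\N\times\mathcal Y$ universal for the analytic subsets of $\mathcal Y$. For $x\in X$ define
\[
G(x,y)\iff g_n(x)\text{ is undefined, or }U(g_n(x),y).
\]
The complement of $G$ is given by $(\exists z\in\del(x))[g_n(x)=z\ \&\ \neg U(z,y)]$, which is \pii\ by restricted quantification. So $G$ is \sig, and its sections are exactly the analytic sets. For the last assertion take $\mathcal Y=\mathcal X$ and the set $\{x:G(x,x)\}$.
\end{proof}

\subsection{Definability}
Theorem \ref{main} gives interpretations in both directions. It does not give a definable map which assigns to each space an index of it in the interpreted arithmetic.

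\begin{question}
Are $\DD$ and $\KK$ biinterpretable with $(\om,+,\cdot,\KO)$? In particular, are they rigid?
\end{question}

By Theorem \ref{free} there are non-zero elements of $\DD$ with no Kleene space below them. We do not know whether the order alone can recognize them.

\begin{question}
Is $\KK$ first-order definable in $\DD$?
\end{question}

\end{document}
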